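\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\orb}{\Gamma^{orb}}

\title{A short proof of the division algorithm for zeta-functions of plumbed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and Szil\'agyi showed that the polynomial part of the zeta-function of a negative definite plumbed $3$-manifold is a multivariable Euclidean quotient, with each term taken with a certain multiplicity. We deduce this from Euler's formula for a forest. We also give an elementary proof that the polynomial and the quotient both compute the Seiberg--Witten invariant, using neither residues nor Ehrhart theory. The results comparing the two polynomials follow from a minimum principle on the graph.
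\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The subject of this note is N\'emethi's division algorithm, established by L\'aszl\'o and Szil\'agyi in \cite{LSzdiv}. It extracts from the zeta-function of a plumbed $3$-manifold a Laurent polynomial whose coefficients add up to the normalized Seiberg--Witten invariant. This polynomial was found by Braun and N\'emethi \cite{BN} in one variable, by L\'aszl\'o and N\'emethi \cite{LN} in two, and by L\'aszl\'o and Szil\'agyi \cite{LSz} in general. Our aim is a short proof of the algorithm, including its conclusion about the Seiberg--Witten invariant, which starts from the definitions.

\subsection{}\label{ss:setup} Throughout, $\Gamma$ is a negative definite plumbing tree with all genera zero, and $M$ is the rational homology sphere that it defines. We write $\cV$ for the vertices, $\delta_v$ for their valencies, and $\cN=\{v:\delta_v\geq3\}$ for the set of \emph{nodes}, which we assume to be non-empty. The \emph{orbifold graph} $\orb$ is the tree on $\cN$ in which two nodes are adjacent if no other node lies between them in $\Gamma$. Its valencies are denoted by $\delta_{n,\cN}$.

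For each $h\in H=H_1(M,\Z)$ one has a reduced zeta-function $f_h(\bt_\cN)$, with one variable for each node. Division in all the variables gives a quotient $P_h^+=\sum_\beta p_\beta\bt_\cN^\beta$. The polynomial part $P_h$, on the other hand, is assembled from divisions in one and two variables along $\orb$ (see \ref{ss:pol}).

\subsection{The algorithm} The main theorem of \cite{LSzdiv}, our Theorem \ref{thm:main}, states that
$$P_h(\bt_\cN)=\sum_\beta\fs(\beta)\,p_\beta\,\bt_\cN^\beta .$$
There the quotient is constructed by an iterative procedure, and $\fs(\beta)$ is a sum of sign-functions attached to an orientation of $\orb$. We read off all the quotients from the expansion at infinity. This point of view is mentioned in a remark of \cite{LSzdiv} and was developed by L\'aszl\'o, Nagy and N\'emethi \cite{LNNdual}. We add the observation that $\fs(\beta)$ is the number of components of the forest spanned by the nodes with $\beta_n\geq0$. The theorem then becomes the formula `components $=$ vertices $-$ edges'. Section \ref{s:alg} contains the whole proof.

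\subsection{The Seiberg--Witten invariant} The deeper part of the algorithm is the identity $P_h(1)=\sw_h^{norm}(M)$, and this is where we save the most. In \cite{LSzdiv} it is quoted from \cite{LSz}, whose proof rests on Jeffrey--Kirwan residues and the reduction theorem of \cite{LN}. The same identity for $P_h^+$ was left as a question in \cite{LSzdiv}. It was proved in \cite{LNNdual} by means of chamber decompositions, equivariant Ehrhart theory and Ehrhart--Macdonald--Stanley reciprocity.

In Section \ref{s:sw} we prove both identities without these tools, by showing that the third differences of one sequence of integers vanish. As in the earlier proofs, the Seiberg--Witten invariant enters through N\'emethi's formula \eqref{eq:N} for large truncations of the Poincar\'e series. We use nothing else about it, except its conjugation symmetry.

\subsection{Comparisons} It is also shown in \cite{LSzdiv} that $P_h=P_h^+$ if $\orb$ is a bamboo (a path), and that a part of this equality survives for surgeries along connected sums of algebraic knots. Those proofs involve graph determinants, an arrangement of segments in a plane, and semigroups of plane curves. In Section \ref{s:comp} we derive these results from a minimum principle, through a criterion valid for every graph.

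\section{Preliminaries}

\subsection{Lattices} Let $L=\Z\langle E_v\rangle_{v\in\cV}$ be the lattice of $\Gamma$, with its negative definite form $(\,,\,)$. The dual lattice $L'\subset L\otimes\Q$ has the basis $E_v^*$ given by $(E_v^*,E_w)=-\delta_{vw}$, and $H=L'/L$. The class of $l\in L'$ is $[l]$.

For $l=\sum_v l_vE_v$ we write $l\geq0$ if every $l_v\geq0$, and $l<0$ if every $l_v<0$. The projection to the coordinates in $I\subset\cV$ is $l|_I$. Recall that all the coordinates of $E_v^*$ are positive. Let $r_h$ be the representative of $h$ with coordinates in $[0,1)$, and put $E=\sum_vE_v$. The canonical class $K$ is defined by $(K+E_v,E_v)=-2$ for all $v$. Equivalently,
\begin{equation}\label{eq:K}
-K-E=\sum_v(\delta_v-2)E_v^*.
\end{equation}

\subsection{Zeta-functions} Set $\bt_I^l=\prod_{v\in I}t_v^{l_v}$, $\bt=\bt_\cV$ and $x_v=\bt^{E_v^*}$. The \emph{zeta-function} is
$$f=\prod_{v\in\cV}(1-x_v)^{\delta_v-2}=\frac BA,\qquad\text{where}\quad A=\prod_{\delta_v=1}\big(1-x_v^{|H|}\big).$$
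Here $B$ is a polynomial in the $x_v$, and the exponents of $A$ belong to $L$. Thus the $h$-equivariant part of $f$ is $f_h=B_h/A$, where $B_h$ collects the terms of $B$ with exponent of class $h$. Putting $t_v=1$ for $v\notin\cN$ gives the \emph{reduced zeta-function} $f_h(\bt_\cN)$.

\subsection{Seiberg--Witten invariants} Let $\sw_\sigma(M)$ be the Seiberg--Witten invariant of the $spin^c$-structure $\sigma$, let $\sigma_{can}$ be the canonical $spin^c$-structure, and let $*$ denote the action of $H$. One sets
$$\sw_h^{norm}(M)=-\frac{(K+2r_h)^2+|\cV|}8-\sw_{-h*\sigma_{can}}(M).$$
The following two facts are used only in the last step of Section \ref{s:sw}. Let $\sum_lz(l)\bt^l$ be the Taylor expansion of $f$ at the origin. By \cite[Theorem A]{N}, for every $y\in-K+\sum_v\Z_{>0}E_v^*$ one has
\begin{equation}\label{eq:N}
\sum_{[l]=[y],\ l\not\geq y}z(l)=-\frac{(K+2y)^2+|\cV|}8-\sw_{[-y]*\sigma_{can}}(M).
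\end{equation}
Moreover, conjugate $spin^c$-structures have the same invariant (see e.g.\ \cite{NN}), that is,
\begin{equation}\label{eq:conj}
\sw_{([K]+h)*\sigma_{can}}(M)=\sw_{-h*\sigma_{can}}(M).
\end{equation}

\subsection{Quotients and the polynomial part}\label{ss:pol} Let $\emptyset\neq I\subset\cN$. A \emph{quotient} of $f_h(\bt_\cN)$ with respect to $I$ is a Laurent polynomial $P(\bt_\cN)$, with rational exponents, such that
\begin{enumerate}
\item[(D1)] every exponent $\beta$ of $P$ satisfies $\beta|_I\not<0$;
\item[(D2)] $f_h(\bt_\cN)-P$ has negative degree in $t_n$ for every $n\in I$.
\end{enumerate}
The degree of a fraction is that of its numerator minus that of its denominator, and $\deg0=-\infty$. So (D2) asks that the remainder $B_h-PA$ have smaller degree than $A$ in each $t_n$, $n\in I$. These are the properties of the output of Euclidean division in the variables indexed by $I$.

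We will see that there is exactly one quotient, denoted by $P_h^I$. We put $P_h^+=P_h^\cN$. The \emph{polynomial part} of \cite{LSz} is
\begin{equation}\label{eq:P}
P_h=\sum_{\overline{nn'}\text{ edge of }\orb}P_h^{\{n,n'\}}-\sum_{n\in\cN}(\delta_{n,\cN}-1)P_h^{\{n\}}.
\end{equation}

\section{Expansion at infinity and proof of the algorithm}\label{s:alg}

\subsection{The multiplicity} For $\beta\in\Q^\cN$ let $F_\beta$ be the full subgraph of $\orb$ on the nodes with $\beta_n\geq0$. We define $\fs(\beta)$ as the number of its connected components.

This is the multiplicity of \cite{LSzdiv}. Indeed, there one fixes a root $n_0$ and counts the nodes $n$ with $\beta_n\geq0$ such that either $n=n_0$, or $\beta_{n'}<0$ for the next node $n'$ towards $n_0$. Each component of $F_\beta$ contains exactly one such node, the one nearest to the root.

\begin{thm}\label{thm:main} Let $h\in H$.
\begin{enumerate}[(a)]
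\item For every $\emptyset\neq I\subset\cN$ the quotient $P_h^I$ exists and is unique.
\item If $P_h^+=\sum_\beta p_\beta\bt_\cN^\beta$, then $P_h=\sum_\beta\fs(\beta)p_\beta\bt_\cN^\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Expand $f$ \emph{at infinity}, by the rule $(1-x_v)^{-1}=-\sum_{k\geq1}x_v^{-k}$, into a series $\sum_lw(l)\bt^l$. As the coordinates of the $E_v^*$ are positive, only finitely many exponents have a given coordinate above a given bound. Hence we may form
$$W_h=\sum_{[l]=h}w(l)\bt_\cN^l=:\sum_\beta p_\beta\bt_\cN^\beta .$$
For any Laurent polynomial $P$ we have $B_h-PA=A\cdot(W_h-P)$ in the variables $\bt_\cN$. Since $A$ has a single monomial of top degree in $t_n$, the degree of $f_h(\bt_\cN)-P$ in $t_n$ is the highest exponent of $t_n$ in $W_h-P$. Thus (D2) says that $P$ and $W_h$ have the same coefficient at every $\beta$ with $\beta|_I\not<0$, and (D1) says that $P$ has no other terms. So the unique quotient is the finite sum
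\begin{equation}\label{eq:trunc}
P_h^I=\sum_{\beta|_I\not<0}p_\beta\bt_\cN^\beta .
\end{equation}

(b) By \eqref{eq:trunc}, the term $p_\beta\bt_\cN^\beta$ occurs in $P_h^I$ exactly when $I$ meets $F_\beta$. Its multiplicity in \eqref{eq:P} is therefore
$$\#\{\text{edges of $\orb$ meeting }F_\beta\}-\sum_{n\in F_\beta}(\delta_{n,\cN}-1)=\#\{\text{vertices of }F_\beta\}-\#\{\text{edges of }F_\beta\},$$
because $\sum_{n\in F_\beta}\delta_{n,\cN}$ counts the edges of $F_\beta$ twice and the other edges meeting $F_\beta$ once. As $F_\beta$ is a forest, this number is $\fs(\beta)$.
\end{proof}

\section{The sum of the coefficients}\label{s:sw}

The goal of this section is a direct proof of the following result of \cite{LSz} and \cite{LNNdual}.

\begin{thm}\label{thm:sw}
For every $h\in H$ one has $P_h(1)=P_h^+(1)=\sw_h^{norm}(M)$.
\end{thm}

\subsection{Truncated sums} Fix $h$. Let $R=\Z[x_v:v\in\cV]$, and let $\widetilde R$ be obtained from $R$ by inverting all the $x_v$ and $1-x_v$. Every $g\in\widetilde R$ has an expansion at infinity $\sum_lg_l\bt^l$. For $\emptyset\neq J\subset\cV$ we put
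$$[g]_J=\sum_{[l]=h}g_l\bt_J^l,\qquad q_J(g)=\sum_{[l]=h,\ l|_J\geq0}g_l,\qquad \Lambda_J(g)=\sum_{[l]=h,\ l|_J\not<0}g_l .$$
The last two sums are finite. Note that $[f]_\cN=W_h$ and $\Lambda_\cN(f)=P_h^+(1)$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\Lambda_I=\sum_{\emptyset\neq J\subset I}(-1)^{|J|-1}q_J .
\end{equation}

The main step towards Theorem \ref{thm:sw} is the next statement. Formula \eqref{eq:N} will compute $\varphi(k)$ for large $k$, and the point is that we may then put $k=0$.

\begin{prop}\label{prop:poly}
Let $a=D\sum_vE_v^*$, where $D$ is a sufficiently divisible positive multiple of $|H|$. Then $\varphi(k)=\Lambda_\cV(\bt^{ka}f)$ is given by one polynomial for all integers $k\geq0$.
\end{prop}

\subsection{Minimum principle and reduction to a subtree} The first lemma is a standard consequence of negative definiteness.

\begin{lemma}\label{lem:min}
Let $C\subset\cV$ and $l\in L\otimes\Q$. Assume that $(l,E_u)\leq0$ for all $u\in C$, and that $l_v\geq0$ for all $v\notin C$ adjacent to $C$. Then $l|_C\geq0$.
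\end{lemma}

\begin{proof}
Put $m=\sum_{u\in C}\max(-l_u,0)E_u$, so that $(l,m)\leq0$. The coordinates of $l+m$ vanish on the support of $m$ and are non-negative at its neighbours, so $(l+m,m)\geq0$. Hence $(m,m)\geq0$, and $m=0$.
\end{proof}

For $U\subset\cV$ we write $g\equiv g'$ mod $U$ if $g-g'$ lies in the ideal of $\widetilde R$ generated by the $\bt^{E_u}-1$, $u\in U$. Adding $E_u$ to an exponent preserves its class and all its other coordinates. Therefore
\begin{equation}\label{eq:inv}
g\equiv g'\text{ mod }U\ \text{ and }\ J\cap U=\emptyset\quad\Longrightarrow\quad[g]_J=[g']_J\ \text{ and }\ q_J(g)=q_J(g').
\end{equation}
The second lemma is a version of the description of projected zeta-functions in \cite{LSz}. It reflects the fact that the Alexander invariant of a knot complement is a polynomial.

\begin{lemma}\label{lem:red}
Let $T$ be a non-empty subtree of $\Gamma$, with valencies $\delta_{v,T}$. Then there is $N\in R$ such that
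$$f\equiv N\prod_{v\in T}(1-x_v)^{\delta_{v,T}-2}\quad\text{mod }\cV\setminus T.$$
\end{lemma}

\begin{proof}
Let $v$ be any vertex, $C$ a component of $\Gamma\setminus v$, and $u\in C$ the neighbour of $v$. Put $f_C=\prod_{c\in C}(1-x_c)^{\delta_c-2}$. The elements $r\in R$ for which $rf_C$ is congruent mod $C$ to an element of $R$ form an ideal $\mathfrak a_C$ of $R$. We show by induction on $|C|$ that $\mathfrak a_C$ contains $1-x_u$ and $1-x_v$.

Let $u_1,\dots,u_k$ ($k\geq0$) be the other neighbours of $u$, and let $C_i$ be the component of $\Gamma\setminus u$ containing $u_i$. Then
$$(1-x_u)f_C=\prod_{i}\big((1-x_u)f_{C_i}\big),\qquad(1-x_{u_j})f_C=(1-x_{u_j})f_{C_j}\prod_{i\neq j}\big((1-x_u)f_{C_i}\big).$$
By induction, $1-x_u$ and all the $1-x_{u_j}$ lie in $\mathfrak a_C$. With $b=-(E_u,E_u)$ we have $E_u=bE_u^*-E_v^*-\sum_iE_{u_i}^*$. So $x_u^b-x_v\prod_ix_{u_i}$ is congruent to $0$ mod $C$, and it lies in $\mathfrak a_C$ too. It follows that $1-x_v\in\mathfrak a_C$.

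Finally, $f=\prod_{v\in T}(1-x_v)^{\delta_{v,T}-2}\cdot\prod_C\big((1-x_{v(C)})f_C\big)$, where $C$ runs over the components of $\Gamma\setminus T$ and $v(C)$ is the vertex of $T$ adjacent to $C$. Each factor of the second product is congruent to an element of $R$.
\end{proof}

Together, the two lemmas cancel most of the terms of \eqref{eq:ie}. Case (i) below is an analogue at infinity of the convexity property of counting functions from \cite{LNNsurg}.

\begin{lemma}\label{lem:cancel}
Let $\emptyset\neq J\subset\cV$, $v\notin J$ and $g\in Rf$. Then $q_{J\cup\{v\}}(g)=q_J(g)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $v$ lies on a path joining two vertices of $J$;
\item $g\in(1-x_v)Rf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:red} to the smallest subtree $T$ containing $J\cup\{v\}$. The denominator has one factor for each end of $T$, and these ends lie in $J\cup\{v\}$. In case (i) $v$ is not an end, and in case (ii) its factor, if present, cancels. By \eqref{eq:inv} we may thus replace $g$ by $N'/\prod_{u\in J}(1-x_u)$ for some $N'\in R$. Every exponent $l$ in the expansion of this fraction satisfies $(l,E_u)\leq0$ for $u\notin J$. By Lemma \ref{lem:min} with $C=\cV\setminus J$, the condition $l|_J\geq0$ implies $l_v\geq0$.
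\end{proof}

\subsection{Proofs of the proposition and the theorem}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Pair $J$ with $J\cup\{v\}$ in \eqref{eq:ie}. By Lemma \ref{lem:cancel}(ii),
\begin{equation}\label{eq:one}
\Lambda_\cV(g)=q_{\{v\}}(g)\qquad\text{for all }g\in(1-x_v)Rf.
\end{equation}
Choose $D$ so that each positive number $m_v=a_v/(E_v^*)_v$ is an integer divisible by $|H|$. Then $a-m_vE_v^*$ lies in $L$ and its $E_v$-coordinate is zero, so $\bt^a\equiv x_v^{m_v}$ mod $\cV\setminus v$. By Lemma \ref{lem:red} with $T=\{v\}$, it follows that $(\bt^a-1)^2f\equiv N_v$ mod $\cV\setminus v$ for some $N_v\in R$.

Fix $k\geq0$. Since $\bt^a=\prod_vx_v^D$, we can write $\bt^{ka}(\bt^a-1)=\sum_v(x_v^D-1)G_v$ with $G_v\in R$. By \eqref{eq:one} and \eqref{eq:inv}, the third difference of $\varphi$ at $k$ is
$$\Lambda_\cV\big(\bt^{ka}(\bt^a-1)^3f\big)=\sum_vq_{\{v\}}\big((x_v^D-1)G_v(\bt^a-1)^2f\big)=\sum_vq_{\{v\}}\big((x_v^D-1)G_vN_v\big).$$
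All the exponents of an element of $R$ are $\geq0$, so on $R$ the functional $q_{\{v\}}$ is just the sum of the coefficients of class $h$. This sum is unchanged by multiplication by $x_v^D$, as $DE_v^*\in L$. Hence the third difference vanishes for every $k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sw}]
\emph{Step 1: $P_h^+(1)=P_h(1)$.} Expand $P_h^+(1)=\Lambda_\cN(f)$ by \eqref{eq:ie}, and group the sets $J$ according to the smallest subtree of $\orb$ containing them. If this subtree has a vertex $v$ of valency at least two, the terms of the group cancel in pairs $J$, $J\cup\{v\}$ by Lemma \ref{lem:cancel}(i). As in the structure theorem of \cite{LSz}, only the vertices and the edges remain. Thus
$$P_h^+(1)=\sum_{n\in\cN}q_{\{n\}}(f)-\sum_{\overline{nn'}}q_{\{n,n'\}}(f)=\sum_\beta\fs(\beta)p_\beta=P_h(1),$$
by Euler's formula for $F_\beta$ and Theorem \ref{thm:main}.

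\emph{Step 2: $P_h^+(1)=\varphi(0)$.} We use the symmetry of $f$, as in \cite{LNNdual}. Since $\sum_v(\delta_v-2)=-2$ is even, \eqref{eq:K} gives $f=\bt^{-K-E}\prod_v(1-x_v^{-1})^{\delta_v-2}$. Hence
\begin{equation}\label{eq:sym}
w(l)=z(-K-E-l),\qquad\text{and}\quad(l,E_u)\geq2-\delta_u\ \text{ for all $u$ if }w(l)\neq0.
\end{equation}
Suppose that $w(l)\neq0$ and $l|_\cN<0$. For a node $n$ and a small rational $\varepsilon>0$, Lemma \ref{lem:min} applies to $-l-\varepsilon E_n^*$ with $C=\cV\setminus\cN$. It gives $l\leq-\varepsilon E_n^*<0$. Therefore $\Lambda_\cN(f)=\Lambda_\cV(f)=\varphi(0)$.

\emph{Step 3: $\varphi(0)=\sw_h^{norm}(M)$.} Put $y=ka-K-r_h$. Since $a\in L$, for $[l]=h$ we have
$$l+ka<0\iff l+ka\leq r_h-E\iff-K-E-l\geq y.$$
By \eqref{eq:sym}, $\varphi(k)$ is therefore the left hand side of \eqref{eq:N}. For large $k$, \eqref{eq:N} and \eqref{eq:conj} give
$$\varphi(k)=-\frac{(K+2r_h-2ka)^2+|\cV|}8-\sw_{-h*\sigma_{can}}(M).$$
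By Proposition \ref{prop:poly} this holds for $k=0$ as well.
\end{proof}

\section{Comparison of the two polynomials}\label{s:comp}

\subsection{A criterion for multiplicity one} An example in \cite{LSzdiv} shows that $P_h$ and $P_h^+$ can differ. They can do so only at exponents which are negative at some branch point of $\orb$.

\begin{thm}\label{thm:one}
Let $\beta$ be an exponent of $P_h^+$ such that $\beta_n\geq0$ whenever $\delta_{n,\cN}\geq3$. Then $\fs(\beta)=1$. In particular, if $\orb$ is a bamboo, then $P_h=P_h^+$ for every $h\in H$.
\end{thm}

\begin{proof}
By (D1), $F_\beta$ is not empty. Suppose that it is disconnected, and take a shortest path in $\orb$ joining two different components, say from $n$ to $n'$. It has at least one inner node. At the inner nodes $\beta$ is negative, so they have valency two in $\orb$. Hence the component $C$ of $\Gamma\setminus\{n,n'\}$ containing them contains no other node, and so no end of $\orb$.

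Apply Lemma \ref{lem:red} to the smallest subtree containing $\cN$. By \eqref{eq:inv} we get $W_h=[N'/\prod_e(1-x_e)]_\cN$, where $N'\in R$ and $e$ runs over the ends of $\orb$. Thus $\beta=l|_\cN$ for some $l$ with $(l,E_u)\leq0$ for all $u\in C$. Since $l_n,l_{n'}\geq0$, Lemma \ref{lem:min} gives $l|_C\geq0$, a contradiction.
\end{proof}

\subsection{Surgeries along algebraic knots} Let $M$ be obtained from $S^3$ by $(-p/q)$-surgery, $p/q>0$, along a connected sum of algebraic knots. We use its standard graph, as in \cite{LSzdiv}. The minimal embedded resolution graphs $\Gamma^{(j)}$ of the knots are joined by their $(-1)$-vertices to a central vertex $v_+$, to which one more (possibly empty) string is attached.

The nodes in each $\Gamma^{(j)}$ lie on a path starting at $v_+$, so only $v_+$ can be a branch point of $\orb$. If $v_+$ is not a node, then $\orb$ is a bamboo and $P_h=P_h^+$. Assume now that it is a node.

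\begin{cor}
For every $h$, the polynomials $P_h$ and $P_h^+$ have the same terms with $\beta_{v_+}\geq0$, and these add up to $P_h^{\{v_+\}}$. Moreover, $P_0=P_0^+=P_0^{\{v_+\}}$.
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:one} and from \eqref{eq:trunc}. For the second, let $l\in L$ satisfy $w(l)\neq0$ and $l_{v_+}<0$. It suffices to show that $l$ is negative on each $\Gamma^{(j)}$.

The graph $\Gamma^{(j)}$ arises from a sequence of blow-ups of $\mathbb C^2$. The Jacobian of this map defines a cycle $K_j\geq0$ supported on $\Gamma^{(j)}$, and by adjunction $(K_j+E,E_u)=\delta_u-2$ for $u\in\Gamma^{(j)}$. Put $m=-l-K_j-E$. Then $(m,E_u)\leq0$ for $u\in\Gamma^{(j)}$ by \eqref{eq:sym}, and $m_{v_+}=-l_{v_+}-1\geq0$ since $l$ is integral. Lemma \ref{lem:min} gives $m_u\geq0$, and hence $l_u\leq-1$, for all $u\in\Gamma^{(j)}$.
\end{proof}

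\end{document}
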